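\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}
\newcommand{\csm}{c_{\mathrm{SM}}}\newcommand{\cma}{c_{\mathrm{Ma}}}
\newcommand{\cwm}{c_{\mathrm{wMa}}}\newcommand{\red}{\mathrm{red}}
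\DeclareMathOperator{\ord}{ord}

\title{Singular schemes and Milnor classes of arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the difference between Fulton's class and the Chern--Schwartz--MacPherson class of any embeddable scheme $X$ from its singular scheme $Y$ and the restriction of its conormal complex to $Y$. The scheme $X$ need not be a local complete intersection, reduced, or equidimensional. For hypersurfaces the formula reduces to Aluffi's expression in terms of the weighted Chern--Mather class of $Y$. Examples show that $Y$ alone does not suffice, even for isolated surface singularities.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A subscheme $X$ of a nonsingular variety $M$ carries the functorial Chern class $\csm(X)$ of Schwartz and MacPherson, and Fulton's class $c_F(X)=c(TM)\cap s(X,M)$. Their difference is, up to sign, the \emph{Milnor class} of $X$. For a hypersurface with singular scheme $Y$ and line bundle $\cL$, Aluffi \cite[Theorem 1.2]{A1} proved that
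\begin{equation}\label{aluffi}
c_F(X)-\csm(X)=(-1)^{\dim X-\dim Y}c(\cL)^{-1}\cap\cwm(Y).
\end{equation}
Here $\cwm(Y)$ is a weighted sum of the Chern--Mather classes of the supports of the components of the normal cone of $Y$; see also \cite{PP}. In \S2 of that paper he asked how far the singular scheme of a general $X$ determines its Milnor class, and whether the latter can be computed from a class constructed on the singular scheme.

Later work has concentrated on local complete intersections. Their Milnor classes have been described by vector fields \cite{BLSS} and by specialization to the normal cone \cite{Sch}. Fullwood \cite{Fw} gave a formula in terms of the singular scheme for complete intersections that are hypersurfaces in a nonsingular complete intersection. For the zero scheme of a regular section of a bundle, the Milnor class is the push-forward of that of the Cayley hypersurface $\sum y_if_i=0$ \cite{A4,CCMS}, to which \eqref{aluffi} applies. The Cayley hypersurface also computes $\csm(X)$ for arbitrary $X$ \cite{A4,A5}. However, once there are more equations than the codimension, its singular locus dominates the nonsingular part of $X$, and $\csm(X)$ is compared with a top Chern class rather than with $c_F(X)$. Seade's survey \cite{Se} describes Milnor classes beyond complete intersections as essentially unexplored.

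We answer Aluffi's questions for all embeddable schemes. The role of $\cL|_Y$ is taken by the conormal map of $X$ restricted to $Y$,
\[
\delta_X\colon (I/I^2)|_Y\longrightarrow\Omega_M|_Y .
\]
In \S1 we construct a class $\cM(Y,\delta)\in A_*Y$ from such a map, with no reference to $X$. The main result, Theorem~\ref{main}, is
\[
c_F(X)-\csm(X)=\cM(Y,\delta_X)\qquad\text{in }A_*X,
\]
for every $X$. For a hypersurface this is \eqref{aluffi}. The class depends only on $Y$, on $\dim X$, and on the quasi-isomorphism type of $\delta_X$ over $\Omega_Y$ (Theorem~\ref{intrinsic}). If $X$ is equidimensional without embedded components, $Y$ is the usual Jacobian subscheme. Otherwise the Jacobian ideal must be modified to record the components of smaller dimension.

The proofs are in \S2. As in \cite{A1}, we blow up $Y$ and subtract the exceptional divisor from the inverse image of $X$. What remains is the principal transform studied in \cite{A3}. The key point is that it always has the codimension of $X$ and is locally defined by that many equations, however many $X$ itself requires. In \S3 we show that neither $\delta_X$ nor the modification of the Jacobian ideal can be omitted. We also disprove a formula for $\csm(X)$ conjectured by Fullwood and Wang \cite{FW}; Proposition~\ref{csm} supplies the missing term.

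\section{A class on the singular scheme}

We work over an algebraically closed field $k$ of characteristic $0$. Throughout, $M$ is a nonsingular variety of dimension $n=d+r$, with $r\ge1$. Projective bundles parametrize lines. Evident pull-backs and push-forwards are omitted. Division by a divisor class is formal, and is only applied to power series divisible by it.

Let $X\subset M$ be a closed subscheme of dimension at most $d$, with ideal $I$. (We have $d=\dim X$ in mind; the inequality makes the definitions local.) Let $I^\circ$ be the intersection of the primary components of $I$ of height $r$, and put $\fu=(I:I^\circ)$. The \emph{singular scheme} $Y$ of $X$ is defined by
\[
J=I+\fu\cdot(\text{$r\times r$ minors of the Jacobian matrix of $I$}).
\]
Its ideal in $X$ is $\operatorname{Ann}(I^\circ/I)\cdot\operatorname{Fitt}_d\Omega_X$, so it does not depend on $M$. Its complement is the locus where $X$ is nonsingular of dimension $d$. If $X$ is a variety or a local complete intersection of pure dimension $d$, then $\fu=(1)$.

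Now let $Y\subsetneq M$ be any closed subscheme, with ideal $J$. A \emph{conormal datum} on $Y$ is a map of coherent sheaves $\delta\colon\cN\to\Omega_M|_Y$ whose composition with $\Omega_M|_Y\to\Omega_Y$ is zero. If $Y$ is the singular scheme of $X$, differentiation gives the datum $\delta_X\colon I/IJ\to\Omega_M|_Y$. A datum that is locally of this form will be called \emph{realizable}. We write $p\colon B\to M$ for the blow-up along $Y$, and $\cY$ for the exceptional divisor and its pull-backs.

\subsection*{Localized differences}
Let $\cA\subset\cB$ be locally free sheaves of rank $n$ on a variety $V$, equal outside a proper closed subset $D$. Let $q\colon\PP(\cB^\vee)\to V$ be the projection and $h=c_1(\cO(1))$. The map $\cO(-1)\to\cB^\vee\to\cA^\vee$ is a section of $\cA^\vee(1)$ that vanishes only over $D$. Let $\mathbb Z(\cA)$ be its localized top Chern class \cite[\S14.1]{F}, and set
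\[
\gamma(\cA,\cB)=c(\cB)\cap q_*\frac{\mathbb Z(\cA)}{1+h}\in A_*D .
\]
For a polynomial $P(h)=P_nh^n+\dots+P_0$ whose coefficients are Chern classes from the base, division by $1+h$ gives
\begin{equation}\label{res}
c(\cB)\cap q_*\Bigl(\frac{P(h)}{1+h}\cap q^*\beta\Bigr)
=\bigl(P_n\,c(\cB)-(-1)^nP(-1)\bigr)\cap\beta .
\end{equation}
Hence $\gamma(\cA,\cB)$ maps to $(c(\cB)-c(\cA))\cap[V]$ in $A_*V$.

\subsection*{The vector fields of a datum}
Let $\fa\subset\cO_M$ be the annihilator of the map $\bigwedge^r\delta$. Let $\cV\subset TM$ be generated by the vector fields
\[
g\longmapsto a\,\theta(\omega_1\wedge\dots\wedge\omega_{r-1}\wedge dg),
\]
where $a\in\fa$, $\theta\in\bigwedge^rTM$, and each $\omega_i|_Y$ lies in the image of $\delta$. Choose a proper birational $\rho\colon V\to B$, and put $\pi=p\rho$, such that:
\begin{itemize}
\item $\pi^*\Omega_M+\cO(\cY)\,dJ$ is locally free, with dual
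$\cT_J=\{v\in\pi^*TM: v(J)\subset J\cO_V\}$;
\item $\cT:=\cT_J+\cO_V\cV\subset\pi^*TM$ is locally free.
\end{itemize}
Two Nash blow-ups of sheaves, in the sense of \cite{Kw}, produce such a $V$. Both sheaves are compatible with further birational pull-back, so
\[
\gamma:=\rho_*\gamma(\cT,\pi^*TM)\in A_*\cY
\]
does not depend on $V$. We will see in Lemma~\ref{log} that $p_*\gamma$ is a weighted sum of Chern--Mather classes of subvarieties of $Y$.

\subsection*{The normal bundle of a datum}
Given a local section $\nu$ of $\cN$, choose $g\in J$ with $dg|_Y=\delta(\nu)$. The section of $\cO(-\cY)|_{\cY_\red}$ defined by $g$ depends only on $\nu$. Indeed, if $g\in J$ and $dg\in J\Omega_M$, the chain rule gives $\ord g>\ord J$ along every arc centered on $Y$ and not contained in it. Let $S\subset\cY_\red$ be the zero scheme of the resulting map $\cN\to\cO(-\cY)|_{\cY_\red}$, and $\mathcal I_S$ its ideal. A \emph{normal bundle} for $\delta$ is a rank $r$ bundle $F$ on $S_\red$ with a factorization
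\[
\cN|_{S_\red}\twoheadrightarrow F^\vee\twoheadrightarrow\mathcal I_S(-\cY)|_{S_\red}.
\]
For instance, on any scheme $Y$, a datum with $\cN$ locally free of rank $r$ has the normal bundle $\cN^\vee$.

\begin{lemma}\label{canonical}
A realizable datum has a canonical normal bundle. For every local realization by an ideal $I$, it is given by $F^\vee=(I\cO_B)|_{S_\red}$.
\end{lemma}

We always use this normal bundle for realizable data. Put $G=F(-\cY)$, and for a subvariety $W\subset\cY$ set
\begin{equation}\label{sigma}
\sigma[W]=\{c(G)\cap s(S\cap W,W)\}_{\dim W-r}.
\end{equation}
Up to nilpotents, the normal cone of $S\cap W$ in $W$ lies in $G$. Thus $\sigma$ is specialization to the normal cone followed by intersection with the zero section. As in \cite[\S\S5.2, 6.1--6.3]{F}, it passes to Chow groups, is defined after any base change, and commutes with proper push-forward and with Chern classes.

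\begin{definition}
The class of a conormal datum with a normal bundle is
\[
\cM(Y,\delta)=c_F(Y)-p_*\gamma+p_*\Theta\in A_*Y,
\]
where
\[
\Theta=\frac{\sigma(\gamma)}{c(G)}
+\frac{c(TM)}{\cY}\left(\frac1{(1+\cY)\,c(F)}-\frac1{c(G)}\right)\cap\sigma[\cY].
\]
\end{definition}

\begin{theorem}\label{main}
Let $X\subsetneq M$ be any closed subscheme, $d=\dim X$, and let $Y$ be its singular scheme. Then
\[
c_F(X)-\csm(X)=\cM(Y,\delta_X)\qquad\text{in }A_*X .
\]
\end{theorem}

Suppose that $X$ is a hypersurface, and let $\cX$ be its inverse image in $B$. Then $\cV=TM$, so $\gamma=0$. Also $S=\cY_\red$, $F=\cL$, and $\sigma$ is multiplication by $\cX-\cY$. The definition simplifies to
\[
\cM(Y,\delta_X)=\frac{c(TM)}{c(\cL)}\cap p_*\frac{[\cY]}{1+\cX-\cY}.
\]
The components of $\cY$ are conormal varieties in this case, so this is the right-hand side of \eqref{aluffi}; see \cite[\S2]{A1}.

We regard a datum as a complex in degrees $-1,0$, mapping to $\Omega_Y$.

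\begin{theorem}\label{intrinsic}
Let $X_1\subsetneq M_1$ and $X_2\subsetneq M_2$ have the same dimension and the same abstract singular scheme $Y$. Suppose that $\delta_{X_1}$ and $\delta_{X_2}$ are isomorphic in the derived category of $Y$, compatibly with their maps to $\Omega_Y$. Then $\cM(Y,\delta_{X_1})=\cM(Y,\delta_{X_2})$ in $A_*Y$. In particular, $\cM(Y,\delta_X)$ does not depend on the embedding of $X$.
\end{theorem}

The proof of Theorem~\ref{main} also yields two formulas for $\csm(X)$ itself. In both, $\pi\colon V\to M$ is proper and birational and $\cX=\pi^{-1}(X)$ is a Cartier divisor.

\begin{proposition}\label{csm}
\textup{(a)} If $\pi^*\Omega_M+\cO(\cX)\,dI$ is locally free, with dual $\cT_I$, then $\csm(X)=\pi_*\gamma(\cT_I,\pi^*TM)$.

\textup{(b)} If $V$ is as in the definition of $\cT$, for the datum $\delta_X$, then
\[
\csm(X)=\pi_*\,\frac{c(TM)\cap[\cX-\cY]+\gamma(\cT,\pi^*TM)}{1+\cX-\cY}.
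\]
\end{proposition}

\section{The Milnor class of an arbitrary scheme}

\subsection*{The principal transform}
We begin with a form of Cramer's rule.

\begin{lemma}\label{cramer}
For all local sections $f_0,\dots,f_r$ of $I$,
\[
\sum_{i=0}^r(-1)^if_i\,df_0\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_r\in I\,I^\circ\,\Omega^r_M .
\]
\end{lemma}

The proof uses Grothendieck's fundamental class of a cycle \cite{E}, in the following form. Let $R$ be the local ring of $M$ at a closed point, and let $W$ be the ideal of a regular sequence $f_1,\dots,f_r$. For a minimal prime $\fp$ of $W$, let $\ell_\fp$ be the length of $(R/W)_\fp$, and write $f_i=\sum a_{il}t_l$ in regular parameters of $R_\fp$. There is an element $c_\fp$ of $\Omega^r_R/W\Omega_R^r\cong\operatorname{Ext}^r_R(R/W,\Omega^r_R)$ which is killed by $\fp$ and localizes at $\fp$ to $\det(a_{il})\,dt$, where $dt=dt_1\wedge\dots\wedge dt_r$. Moreover
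\begin{equation}\label{fund}
df_1\wedge\dots\wedge df_r\equiv\sum_\fp\ell_\fp\,c_\fp \pmod W .
\end{equation}
After a Noether normalization, this is the expression of the trace by the Jacobian \cite{SS}, split according to components.

\begin{proof}
Work at a point of $X$. The expression is $k$-multilinear, so we may take the $f_i$ to be general linear combinations of a given set of generators of $I$. Any $r$ of them then form a regular sequence. At each prime $\fp\supset I$ of height $r$, these sequences all have the same colength $\ell_\fp$, the multiplicity of $IR_\fp$.

Put $W=(f_1,\dots,f_r)$ and $\omega_0=df_1\wedge\dots\wedge df_r$, and obtain $\omega_j$ from $\omega_0$ by replacing $f_j$ with $f_0$. The expression in the lemma is $f_0\omega_0-\sum_{j\ge1} f_j\omega_j$. Let $\eta_0\in\Omega_R^r$ represent $\sum_{\fp\supset I}\ell_\fp c_\fp$. Since $f_0$ kills this class, $f_0\eta_0=\sum_{j\ge1} f_j\eta_j$ for some forms $\eta_j$. It suffices to show that $\eta_j\equiv\omega_j$ modulo $I^\circ$ for $0\le j\le r$. This can be checked at each prime $\fp\supset I$ of height $r$.

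Write $f_i=\sum a_{il}t_l$ there, for $0\le i\le r$. Let $D_j$ be the minor of $(a_{il})$ corresponding to $\omega_j$, so that $f_0D_0=\sum_{j\ge1} f_jD_j$. By \eqref{fund}, $\omega_j\equiv\ell_\fp D_j\,dt$ modulo $I$. Also $\eta_0=\ell_\fp D_0\,dt+\sum_{j\ge1} f_j\beta_j$ for some forms $\beta_j$, which settles $j=0$. Multiplying by $f_0$ gives
\[
\sum_{j\ge1}f_j\,(\eta_j-\ell_\fp D_j\,dt-f_0\beta_j)=0 .
\]
The sequence is regular, so each bracket vanishes modulo $W$. This settles $j\ge1$.
\end{proof}

From now on $Y$ is the singular scheme of $X$. Write $I\cO_B=\tilde I\cdot\cO(-\cY)$, and let $\Sigma\subset B$ be the subscheme defined by $\tilde I$. Then $S=\Sigma\cap\cY_\red$.

\begin{lemma}\label{transform}
The ideal $\tilde I$ is locally generated by $r$ elements, and every irreducible component of $\Sigma$ has dimension $d$.
\end{lemma}

\begin{proof}
Let $z\in\Sigma$. No element of $I$ generates $J\cO_{B,z}$, so this ideal has a generator
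\begin{equation}\label{gen}
\varepsilon=u\,\theta(df_1\wedge\dots\wedge df_r),\qquad u\in\fu,\quad f_i\in I,\quad\theta\in\textstyle\bigwedge^rTM .
\end{equation}
We have $\fu\subset\fa$. Conversely, if $a\in\fa$ then $a\,\theta(df_1\wedge\dots\wedge df_r)\in J$, so $a\in u\cO_{B,z}$. Lemma~\ref{cramer} therefore gives, for all $a\in\fa$, $g_i\in I$ and $\theta'\in\bigwedge^rTM$,
\begin{equation}\label{rel}
\sum_i(-1)^ig_i\,a\,\theta'(dg_0\wedge\dots\wedge\widehat{dg_i}\wedge\dots\wedge dg_r)\in I^2\cO_{B,z}.
\end{equation}
For $f\in I$, obtain $\varepsilon_j\in J$ from $\varepsilon$ by replacing $f_j$ with $f$. Then \eqref{rel} shows that
\begin{equation}\label{coef}
f\equiv\sum_{j=1}^r(\varepsilon_j/\varepsilon)\,f_j\pmod{\tilde I\cdot I\cO_{B,z}} .
\end{equation}
By Nakayama's lemma, $f_1,\dots,f_r$ generate $I\cO_{B,z}$. This proves the first assertion, and shows that the components of $\Sigma$ have dimension at least $d$.

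The upper bound is clear if $r=1$, so let $r\ge2$. Outside $\cY$, the scheme $\Sigma$ is $X\smallsetminus Y$. It remains to bound $\Sigma\cap\cY$, which we do by Newton's method. Fix \'etale coordinates $x_i$ and generators $f_1,\dots,f_N$ of $I$ on an open subset of $M$. Take a closed point $z\in\Sigma\cap\cY$ over it, and a formal arc in $B$ centered at $z$ and not contained in $\cY$. Let $x(t)$ be its image in $M$. Along this arc, let $b=\ord\fu$, and let $a_1\le\dots\le a_r$ be the orders of the first $r$ elementary divisors of the Jacobian matrix. Since $z\in\Sigma$,
\[
m:=\ord J=b+a_1+\dots+a_r<\ord I .
\]

Renumber so that $A=(\partial f_i/\partial x_j)_{i,j<r}$ has determinant of least order among the $(r-1)$-minors. The entries of $A^{-1}$ have order at least $-a_{r-1}$. We look for a displacement $\xi(t)$ of the first $r-1$ coordinates with $f_i(x+\xi)=0$ for $i<r$. The equation reads
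\[
\xi=-A^{-1}\bigl((f_i(x))_{i<r}+Q(\xi)\bigr),
\]
where $Q$ collects the terms of degree at least $2$. Since $m-a_{r-1}\ge b+a_r\ge a_{r-1}$, the right-hand side is a contraction of the set $\{\ord\xi>m-a_{r-1}\}$. Its fixed point satisfies
\[
\ord\xi>b+a_r,\qquad 2\ord\xi>m,\qquad\ord(A\xi)>m .
\]
By the choice of $A$, every row of the first $r-1$ columns of the Jacobian matrix is a $k[[t]]$-combination of the rows of $A$. Hence all the $f_i$ change by terms of order greater than $m$. Elements of $\fu$ change by terms of order greater than $b$. Entries of the Jacobian matrix change by terms of order greater than $a_r$, so for $j\le r$ its $j$-minors change by terms of order greater than $a_1+\dots+a_j$.

Thus every generator of $J$ changes by a term of order greater than $m$, and the arc $x+\xi$ again lifts to an arc centered at $z$. Its generic point lies in
\[
H=\{f_1=\dots=f_{r-1}=0,\ \det A\ne0\}\smallsetminus Y,
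\]
which has dimension $d+1$. So $z$ lies in the boundary of $H$ in $B$, which has dimension at most $d$. Only finitely many sets $H$ occur, and the bound follows.
\end{proof}

By the lemma, $\tilde I$ needs exactly $r$ generators at each point of $\Sigma$. Hence $F^\vee=(I\cO_B)|_{\Sigma_\red}$ is locally free of rank $r$. The bundles $F$, $G$ and the operator \eqref{sigma} thus extend from $S\subset\cY_\red$ to $\Sigma\subset B$, and we keep the same notation for them.

\begin{proof}[Proof of Lemma~\ref{canonical}]
Let $I$ and $I'$ be two realizations near a point $x\in Y$. It suffices to compare the two quotients of $\cN\otimes k(x)$ at each closed point $z\in S$ over $x$. If $\cN\otimes k(x)$ has dimension $r$, there is nothing to prove. Suppose that its dimension is larger.

Choose $\varepsilon$ as in \eqref{gen}. Either $u(x)=0$, or $\delta$ has rank less than $r-1$ at $x$. For otherwise $X$ would be unmixed of codimension one in a nonsingular variety near $x$, and $I$ would have $r$ generators. For $g\in I$, let $g'\in I'$ have the same class in $\cN$, so that $dg'\equiv dg$ modulo $J$. In both cases
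\[
u\,\theta(dg_1\wedge\dots\wedge dg_r)\equiv u\,\theta(dg'_1\wedge\dots\wedge dg'_r)\pmod{\fm_xJ}.
\]
The ideal $\fa$ depends only on $\delta$ and contains $u$, so \eqref{rel} applies to $I'$ with $a=u$. It follows that \eqref{coef} holds for $f',f_1',\dots,f_r'$, with coefficients having the same values at $z$. The two quotients coincide.
\end{proof}

\subsection*{Two lemmas on localized differences}

\begin{lemma}\label{elem}
Let $\cA\subset\cB$ be as in \S1, and let $E$ be an effective Cartier divisor supported in $D$. Let $\cA'$ be the kernel of a surjection from $\cA$ to a rank $r$ bundle $\cG$ on $E$. Then
\[
\gamma(\cA',\cB)=\gamma(\cA,\cB)+\frac{c(\cA)}{c(\cG)}\cdot\frac{c(\cG)-c(\cG(-E))}{E}\cap[E].
\]
\end{lemma}

\begin{proof}
On $P=\PP(\cB^\vee)$ put $U=\cA^\vee(1)$ and $U'=\cA'^\vee(1)$. Over $E$, the kernel of $U\to U'$ is $K=\cG^\vee(1)$. On the total space of $U$, the tautological section induces a section of $U'$. We claim that its localized top Chern class is
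\[
[P]+\Phi\cap[U|_E],\qquad \Phi=c_{n-r}(U/K)\,\frac{c_r(K(E))-c_r(K)}{E},
\]
in $A_{\dim P}(P\cup U|_E)$, where $P$ is the zero section.

The two pieces meet in dimension $\dim P-1$, so we may remove their intersection. The claim is then clear on $P$. On the other piece, the zero scheme is $K$ minus its zero section. It is regularly embedded, with excess bundle $(K/\cO)(E)$. The claim follows from the excess intersection formula, since
\[
c_{r-1}((K/\cO)(E))=\sum_{i<r}c_i(K)E^{r-1-i},\qquad [K]=c_{n-r}(U/K)\cap[U|_E].
\]
Pulling back along the section of $U$ that defines $\mathbb Z(\cA)$ gives $\mathbb Z(\cA')=\mathbb Z(\cA)+\Phi\cap q^*[E]$. Now apply \eqref{res}.
\end{proof}

We recall the standard facts on characteristic cycles \cite{K}, \cite[Chapter IX]{KS}. Normalize them by $CC(\mathrm{Eu}_Z)=(-1)^{\dim Z}[T^*_ZM]$. Then
\begin{equation}\label{mather}
c(TM)\cap q_*\frac{[\PP(T^*_ZM)]}{1+h}=(-1)^{n-1-\dim Z}\cma(Z).
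\end{equation}
If $\pi\colon V\to M$ is a proper map of nonsingular varieties, $CC(\pi_*\varphi)$ is obtained from $CC(\varphi)$ by refined pull-back along $V\times_MT^*M\to T^*V$, followed by push-forward to $T^*M$. This is an identity of cycles, so it extends from $\mathbb C$ to $k$ by the Lefschetz principle.

The next lemma extends the logarithmic formula for $\csm$ of \cite{A2}. The deformation in its proof is modeled on Ginsburg's description of the characteristic cycle of the complement of a divisor \cite{G}.

\begin{lemma}\label{log}
Let $\pi\colon V\to M$ be proper and birational, with $V$ nonsingular, and an open embedding outside a simple normal crossing divisor $D$. Let $\cA$ be locally free, with $TV(-\log D)\subset\cA\subset\pi^*TM$.
\begin{enumerate}
\item The zero locus of the section of $\cA^\vee(1)$ has image of dimension at most $n-1$ in $\PP(T^*M)$. The push-forward of $\mathbb Z(\cA)$ is a well-defined cycle $\Lambda(\cA)$, a combination of conormal varieties.
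\item Suppose that $\cX=\pi^{-1}(X)$ is a Cartier divisor with support $D$, and that $v(I)\subset I\cO_V$ for all $v\in\cA$. Then $\pi_*\gamma(\cA,\pi^*TM)=\csm(X)$ in $A_*X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\cA_0=TV(-\log D)$, and let $\xi$ be the tautological covector on $V\times_MT^*M$. Where $\xi$ vanishes on $\cA$, it vanishes on $\cA_0$. Where it vanishes on $\cA_0$, it kills the tangent space of the stratum of $(V,D)$ through the point. By generic smoothness, the canonical one-form vanishes on the image of this locus in $T^*M$. So the image has dimension at most $n$, and its $n$-dimensional components are conormal varieties. This proves (1). It also shows that the localized top Chern class of $(\cA^\vee,\xi)$ pushes forward to a cycle $\hat\Lambda(\cA)$ in $T^*M$, the sum of the zero section and the cone over $\Lambda(\cA)$.

(2) We first show that $\hat\Lambda(\cA)=\hat\Lambda(\cA_0)$. This is local on $M$, so let $I=(f_1,\dots,f_N)$. Let $\tilde V\to V$ be the affine bundle of splittings of $\cO_V^N\twoheadrightarrow\cO(-\cX)$. It carries sections $y_i$ of $\cO(\cX)$ with $\sum y_if_i=1$. By hypothesis, $\alpha=\sum y_i\,df_i$ is a section of $\cA^\vee$. As a logarithmic form, its residue along a component of $D$ is the multiplicity of that component in $\cX$, which is nonzero.

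On $(\tilde V\times_MT^*M)\times\mathbb A^1$, view $\xi+s\alpha$ as a section of $\cA^\vee$ and of $\cA_0^\vee$. The second zero locus $Z$ contains the first. Since $\xi$ has no residues, $Z$ avoids $D$ where $s\ne0$, and outside $D$ the two bundles agree. So the two localized classes in $A_*Z$ differ by a class supported on $s=0$. The Gysin map to $s=0$ kills this difference. Pull-back to $\tilde V$ is injective on Chow groups, after any base change, because $\tilde V$ is the complement of a hyperplane subbundle in a projective bundle. Hence $\hat\Lambda(\cA)=\hat\Lambda(\cA_0)$.

If $D$ is locally $x_1\cdots x_l=0$, the kernel of $T^*V\to\cA_0^\vee$ has equations $x_1\xi_1=\dots=x_l\xi_l=\xi_{l+1}=\dots=\xi_n=0$. Its cycle is the sum of the conormal bundles of the closed strata, which is $(-1)^nCC(1_{V\smallsetminus D})$. Therefore $\hat\Lambda(\cA_0)=(-1)^nCC(1_M-1_X)$, and (2) follows from \eqref{mather}.
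\end{proof}

\subsection*{Proof of Theorem~\ref{main} and Proposition~\ref{csm}}
The classes in Proposition~\ref{csm} do not depend on $V$. So we may take $V$ to be a log resolution of $IJ$, an isomorphism over $M\smallsetminus X$, on which the relevant sheaves are locally free. Let $D$ be the support of $\cX$. Logarithmic vector fields preserve $I\cO_V$ and $J\cO_V$. Hence Proposition~\ref{csm}(a) is a case of Lemma~\ref{log}(2).

Let $E=\cX-\cY$, the inverse image of $\Sigma$, and put
\[
\cT_X=\{v\in\cT: v(I)\subset I\cO_V\}.
\]

\begin{claim}\label{transversal}
The sheaf $\cT_X$ is the kernel of a surjection from $\cT$ to a rank $r$ bundle $\cG$ on $E$, whose restriction to $E_\red$ is the pull-back of $G$.
\end{claim}

\begin{proof}[Proof of the claim]
Every $v\in\cT$ maps $I$ into $J\cO_V$. This gives a homomorphism
\[
\cT\longrightarrow\mathcal Hom(\pi^*I,\cO_E(-\cY))
\]
with kernel $\cT_X$. Let $\cG$ be its image. Work over a point $z\in\Sigma$, with $f_1,\dots,f_r$ and $\varepsilon$ as in \eqref{gen}. Complete the $f_i$ to generators $f_1,\dots,f_N$ of $I$. For $i>r$ write $f_i=\sum_{j\le r}\lambda_{ij}f_j$ with $\lambda_{ij}\in\cO_{B,z}$.

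Leaving the $j$-th slot of \eqref{gen} open defines a field $v_j\in\cV$. It sends $f_j$ to $\varepsilon$ and kills the other $f_i$ with $i\le r$. So the values of $v\in\cT$ on $f_1,\dots,f_r$ can be prescribed freely in $J\cO_V$. It remains to show that
\begin{equation}\label{star}
v(f_i)\equiv\sum_{j\le r}\lambda_{ij}\,v(f_j)\pmod{I\cO_V}\qquad(v\in\cT,\ i>r).
\end{equation}
For then $\cG$ is locally free of rank $r$, and on $E_\red$ it consists of the homomorphisms that factor through $F^\vee$.

Let $v\in\cT_J$. For $g\in J$, the function $v(g/\varepsilon)=v(g)/\varepsilon-(g/\varepsilon)\,v(\varepsilon)/\varepsilon$ is regular on $V$. So $v$ maps $\cO_{B,z}$ into $\cO_V$, and \eqref{star} follows from the Leibniz rule.

Modulo $J\cdot TM\subset\cT_J$, the sheaf $\cV$ is generated by the fields
\[
v=a\,\theta'(df_{i_1}\wedge\dots\wedge df_{i_{r-1}}\wedge d(\cdot)),\qquad a\in\fa .
\]
Fix $a$ and $\theta'$. On $\cO_{B,z}^N$, with basis $e_i$, define a linear form $\varphi$ and an alternating $r$-form $\eta$ by
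\[
\varphi(e_i)=f_i/\varepsilon,\qquad
\eta(e_{i_1},\dots,e_{i_r})=a\,\theta'(df_{i_1}\wedge\dots\wedge df_{i_r})/\varepsilon .
\]
By \eqref{rel}, $\varphi\wedge\eta\equiv0$ modulo $\tilde I^2$. For $i>r$, replace $e_i$ with $e_i'=e_i-\sum\lambda_{ij}e_j$, which lies in $\ker\varphi$.

Take $r$ vectors of the new basis, at least one of them an $e_i'$, and let $\eta_0$ be the value of $\eta$ on them. Some $e_j$ with $j\le r$ is not among them. Evaluating $\varphi\wedge\eta$ on these vectors and $e_j$ gives a relation
\[
\sum_{l\le r}b_l\,f_l/\varepsilon=0,\qquad b_j\equiv\eta_0\pmod{\tilde I}.
\]
By Lemma~\ref{transform}, the $r$ elements $f_l/\varepsilon$ generate an ideal of height $r$. In a formally equidimensional local ring such as $\cO_{B,z}$, the coefficients of a relation among such elements are integral over the ideal they generate \cite[Theorem 5.4.1]{SH}. Since $V$ is normal and $\tilde I\cO_V$ is invertible, $\eta_0\in\tilde I\cO_V$. By multilinearity, $\eta(e_{i_1},\dots,e_{i_{r-1}},e_i')\in\tilde I\cO_V$. This is \eqref{star}.
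\end{proof}

In particular $\cT_X$ is locally free, and Lemma~\ref{log}(2) applies to it. Let $\cR$ be the kernel of $\cT|_E\to\cG$, a bundle of rank $d$. By Lemma~\ref{elem},
\begin{equation}\label{step}
\csm(X)=p_*\gamma+\pi_*\bigl(c(\cR)\,\Psi\cap[E]\bigr),\qquad\Psi=\frac{c(G)-c(G(-E))}{E}.
\end{equation}

Next we observe that
\begin{equation}\label{vanish}
\pi_*(c(\cR)\cap\beta)=0\ \text{ in }A_*X\qquad\text{for }\beta\in A_jE,\ j>d.
\end{equation}
Indeed, $\cT_X$ surjects onto $\cR$, so over $E$ the tautological sections of $\cR^\vee(1)$ and $\cT_X^\vee(1)$ have the same zeros. The class $c_d(\cR^\vee(1))\cap q^*\beta$ is supported on these zeros and has dimension greater than $n-1$. By Lemma~\ref{log}(1), it pushes forward to zero in $\PP(T^*M|_X)$. Now \eqref{res} gives \eqref{vanish}.

On $E_\red$, the line bundle $\cO(E)$ is a subbundle of $G$. So $\Psi$ and $c(G)/(1+E)$ both have degree at most $r-1$. Both have the term $\sum_{i<r}c_i(G)(-E)^{r-1-i}$ in degree $r-1$, and its product with $[E]$ is $\sigma[V]$. By \eqref{vanish}, the last term of \eqref{step} therefore equals each of
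\[
\pi_*\Bigl(\frac{c(\cT)}{1+E}\cap[E]\Bigr)\qquad\text{and}\qquad\pi_*\Bigl(\frac{c(\cT)}{c(G)}\cap\sigma[V]\Bigr).
\]
Substitute $c(\cT)\cap[V]=c(TM)\cap[V]-\gamma(\cT,\pi^*TM)$. The first expression gives Proposition~\ref{csm}(b). The second gives
\begin{equation}\label{sm}
\csm(X)=p_*\gamma+p_*\,\frac{c(TM)\cap\sigma[B]-\sigma(\gamma)}{c(G)} .
\end{equation}

We turn to Fulton's class. By Lemma~\ref{transform}, the total space of $G$ over $\Sigma_\red$ has pure dimension $n$, as does the normal cone of $\Sigma$. The cycle of the cone is therefore the pull-back of $\sigma[B]$, and
\[
\rho_*\frac{[E]}{1+E}=s(\Sigma,B)=\frac{\sigma[B]}{c(G)},
\qquad\text{whence}\qquad
\rho_*\frac{[E]}{1+\cY+E}=\frac{\sigma[B]}{c(F)} .
\]
Since $\frac{[\cX]}{1+\cX}=\frac{[\cY]}{1+\cY}+\frac{[E]}{(1+\cY)(1+\cY+E)}$, we obtain
\begin{equation}\label{fulton}
c_F(X)=c_F(Y)+p_*\,\frac{c(TM)\cap\sigma[B]}{(1+\cY)\,c(F)} .
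\end{equation}
Subtract \eqref{sm} from \eqref{fulton}, and use $\cY\cdot\sigma[B]=\sigma[\cY]$. The result is Theorem~\ref{main}.\qed

\subsection*{Proof of Theorem~\ref{intrinsic}}
Let $\phi\colon M'\to M$ be smooth of relative dimension $e$, and let $Y\subset M'$ be an embedding that lifts $Y\subset M$. We keep $d$ fixed. Call a datum $\delta'$ for $Y\subset M'$ a \emph{lift} of $\delta$ if $\cN'\to\Omega_{M'/M}|_Y$ is surjective with kernel $\cN$, and $\delta'$ restricts to $\delta$.

The two data in the theorem have a common lift to $M_1\times M_2$. To see this, let $C$ be their common value in the derived category. The map $\Omega_{M_1}|_Y\oplus\Omega_{M_2}|_Y\to C$ is surjective on $H^0$, so its fiber is a coherent sheaf $\cN'$. Compatibility with the maps to $\Omega_Y$ makes $\cN'\to\Omega_{M_1\times M_2}|_Y$ a conormal datum. The inclusion of either summand extends to a map of triangles that is the identity on $C$. It gives a quasi-isomorphism $\delta_{X_i}\to\delta'$, so $\delta'$ is a lift of $\delta_{X_i}$. For two embeddings of the same $X$, the diagonal embedding provides a common lift directly.

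It suffices, then, to compare a realizable datum $\delta$ with a lift $\delta'$. Locally, choose sections of $\cN'$ mapping to a basis of $\Omega_{M'/M}|_Y$. Write their images under $\delta'$ as $dz_1,\dots,dz_e$ with $z_i\in J'$. Then $(\phi,z)\colon M'\to M\times\mathbb A^e$ is \'etale near $Y$, and $J'=(J,z)$. If $I$ realizes $\delta$, then $(I,z)$ realizes $\delta'$.

In these coordinates $\fa'=(\fa,z)$, and $\cV'\equiv\cV$ modulo $J'\cdot TM'$. Indeed, a generator of $\cV'$ involving at least $r$ differentials from $I$ has coefficients in $J'$, and the other generators involve all the $dz_i$. Thus, on a suitable model $V'$ of $M'$,
\begin{equation}\label{split}
\cT'=\cT_1\oplus\bigoplus_i\cO(-\cY')\,\partial_{z_i},\qquad
\cT_1=\{v\in TM: v(J)\subset J'\cO_{V'}\}+\cO_{V'}\cV .
\end{equation}

Let $B^\circ\subset B'$ be the open set where $J$ generates $J'\cO_{B'}$. It has a smooth map $\psi\colon B^\circ\to B$, with relative coordinates $z_i/\varepsilon$ for a local generator $\varepsilon$ of $J\cO_B$. Its relative tangent bundle is $T_\phi(-\cY)$, and $\cY'=\psi^*\cY$ on it. Over $B^\circ$ we may compute on $V\times_BB^\circ$, where $\cT_1$ is the pull-back of $\cT$.

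The class $c_F(Y)$ is intrinsic \cite[Example 4.2.6]{F}. We treat the other two terms of $\cM$ in turn.

\smallskip
\emph{The term $p_*\gamma$.} Take $V$ and $V'$ to be log resolutions, with $V'$ dominating $V\times_BB^\circ$ over $B^\circ$. By Lemma~\ref{log}(1) and \eqref{mather}, it suffices to show that the coefficients of $\Lambda(\cT')$ are $(-1)^e$ times those of $\Lambda(\cT)$. This is \'etale local, so by induction we may assume $M'=M\times\mathbb A^1$.

Work in the chart $T^*M\times\mathbb A^1$ of $\PP(T^*M')$ formed by the covectors $\xi+dz$. For $Z\subset Y$, it meets $\PP(T^*_ZM')$ in $T^*_ZM$. By \eqref{split}, $\Lambda(\cT')$ is the push-forward of $\cY'\cdot\mathbb Z_1$ in this chart, where $\mathbb Z_1$ is the localized top Chern class of $(\cT_1^\vee,\xi)$. By Lemma~\ref{log}(1), the image of the zero locus of $\xi$ is the union of $M\times\mathbb A^1$ and a set of dimension at most $n$. So the $(n+1)$-dimensional class $\mathbb Z_1$ pushes forward to $[M\times\mathbb A^1]$.

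Now $\cY'=\operatorname{div}(z)-M^\dagger$, where $M^\dagger$ is the pull-back of the divisor $\{z/\varepsilon=0\}\cong B$ of $B^\circ$. The first divisor contributes $[M]$, and the second contributes $\hat\Lambda(\cT)$. Hence $\Lambda(\cT')=[M]-\hat\Lambda(\cT)$ in the chart, as required.

\smallskip
\emph{The term $p_*\Theta$.} Put $a=c(T_\phi)$ and $b=c(T_\phi(-\cY))$. The scheme $S'$ lies in $B^\circ$, and is cut out of $\psi^{-1}(S)$ by the $z_i/\varepsilon$. So $\psi$ identifies it with $S$. There is an exact sequence $0\to F^\vee\to F'^\vee\to\Omega_{M'/M}\to0$ on $S_\red$, which gives
\[
c(TM')=a\,c(TM),\qquad c(F')=a\,c(F),\qquad c(G')=b\,c(G).
\]
For a subvariety $W\subset\cY$, the exact sequence of cones for the smooth map $\psi$ gives $s(S'\cap\psi^{-1}W,\psi^{-1}W)=b^{-1}\cap s(S\cap W,W)$. Hence $\sigma'\psi^*=\sigma$.

Let $\cT''\subset TM'$ be the inverse image of $\cT$ over $B^\circ$. The section of the quotient $T_\phi^\vee(1)$ of $\cT''^\vee(1)$ cuts out $\PP(T^*M)\subset\PP(T^*M')$. So $\gamma(\cT'',TM')$ pushes forward to $a\cap\psi^*\gamma$. By \eqref{split}, $\cT''/\cT'\cong T_\phi|_{\cY'}$. Apply Lemma~\ref{elem}, and use $\rho_*(c(\cT)\cap[\cY])=c(TM)\cap[\cY]-\cY\cdot\gamma$. On $B^\circ$ this gives
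\[
\gamma'=b\cap\psi^*\gamma+c(TM)\,\frac{a-b}{\cY}\cap\psi^*[\cY].
\]
Therefore
\[
\Theta'=\frac{\sigma(\gamma)}{c(G)}+\frac{c(TM)}{\cY}
\left(\frac{a-b}{b\,c(G)}+\frac1{(1+\cY)c(F)}-\frac{a}{b\,c(G)}\right)\cap\sigma[\cY]=\Theta .
\]
This completes the proof.\qed

\section{Examples and applications}

\begin{example}[The singular scheme alone is not enough]\label{cones}
Let $C\subset\PP^3$ be a twisted cubic or a pair of skew lines, and let $X\subset\PP^4$ be the cone over $C$, with vertex $o$. In neither case is $X$ a local complete intersection. In both cases the equations and their Jacobian $2$-minors span all quadrics, so $J=\fm_o^2$ and $c_F(Y)=16[o]$.

Here $B$ is the blow-up of $o$. Let $P\cong\PP^3$ be its reduced exceptional divisor and $H$ the hyperplane class of $P$. Then $\cY=2P$, $\cT=TM(-P)$, $S=C$ and $G=N_C\PP^3$. By Lemma~\ref{elem},
\[
\gamma=(4+6H+4H^2+H^3)\cap[P].
\]
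Put $\kappa=\deg C$ and $\nu=\deg N_C\PP^3$. The two terms of $\Theta$ have degrees $6\kappa-4\nu$ and $8\nu-24\kappa$. Hence
\[
c_F(X)-\csm(X)=(15+4\nu-18\kappa)[o].
\]
For the twisted cubic $(\kappa,\nu)=(3,10)$, and the class is $[o]$. For the two lines $(\kappa,\nu)=(2,4)$, and the class is $-5[o]$. Thus two reduced surfaces in $\PP^4$ with the same singular subscheme, supported at one point, can have different Milnor classes.
\end{example}

\begin{example}[The conjecture of Fullwood and Wang]
It is conjectured in \cite{FW} that
\[
\csm(X)=c(TM)\cap\pi_*\frac{[\cX-\cY]}{1+\cX-\cY}
\]
for every $X$, where $Y$ is the Jacobian subscheme. By Proposition~\ref{csm}(b), for a variety this holds exactly when $\gamma(\cT,\pi^*TM)/(1+\cX-\cY)$ pushes forward to zero. For the cone over the twisted cubic, that class has degree $1-(6\kappa-4\nu)=23$. The conjectured formula gives Euler characteristic $-20$, whereas the true value is $3$.
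\end{example}

\begin{example}[The map $\delta$ is needed, not only its source]
Aluffi also asked whether the singular subscheme determines the Milnor class of a complete intersection of codimension two; see the introduction of \cite{Fw}. It does not, even if the normal bundle along $Y$ is given.

Let $M=\PP^1\times\PP^3$, and let $t$ be a linear form on $\PP^1$. Let $f=0$ be a plane and $g=0$ a nonsingular quadric in $\PP^3$, meeting transversally. The surfaces
\[
X_1=\{tf=g=0\},\qquad X_2=\{f=tg=0\}
\]
have the same singular scheme, the conic $Y=\{t=f=g=0\}$. For both, $\cN$ is the restriction of $\cO_{\PP^3}(-1)\oplus\cO_{\PP^3}(-2)$. However, $\delta_{X_1}$ kills the first summand and $\delta_{X_2}$ kills the second. Each $X_i$ is a hypersurface in a nonsingular threefold, with $\deg\cL|_Y$ equal to $2$ and $4$ respectively. By \eqref{aluffi},
\[
c_F(X_1)-\csm(X_1)=-[Y],\qquad c_F(X_2)-\csm(X_2)=-[Y]+2[\mathrm{pt}].
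\]
\end{example}

\begin{example}[The factor $\fu$ is needed]
For $m\ge1$, let $X\subset\PP^2$ be a line with an embedded point $o$, given locally by $I=y\cdot(x,y^m)$. The residual formula \cite[Proposition 9.2]{F} gives $c_F(X)-\csm(X)=m[o]$. For every $m$, the Fitting ideal of $\Omega_X$ defines the reduced point $o$, and the conormal map restricts there to the zero map $k^2\to k^2$. So no theorem such as Theorem~\ref{main} can hold for all schemes with the unmodified Jacobian subscheme. With the definition of \S1 we have $\fu=(x,y^m)$ and $J=(x,y)(x,y^m)$, which does record $m$.
\end{example}

\end{document}
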